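\documentclass[a4paper,reqno]{amsart}

\title[Homotopy types of exotic Springer fibers]{Homotopy types of exotic Springer fibers and actions of the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Fl}{\mathcal Fl}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}

\begin{document}

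\begin{abstract}
Saunders and Wilbert showed that the exotic Springer fiber of a one-row bipartition is homotopy equivalent to a skeleton of a product of two-spheres, on which the type C Weyl group acts and induces Kato's representation. We extend the homotopy equivalence to all bipartitions whose first partition has at most one row. We then determine how far the action extends. For orbits with nonzero vector part, some homotopy equivalent space carries such an action if and only if the bipartition is a one-row bipartition or the rank is two. The same answer holds for all orbits if the action is required to have a fixed point. Among the orbits with zero vector part, we construct actions in further cases and rule them out for all but at most $2m+16$ orbits in rank $m$.
\end{abstract}

\maketitle

\section{Introduction}

Kato's exotic nilpotent cone~\cite{Kat09} consists of the pairs $(v,x)$, where $v$ is a vector in a symplectic space $V$ of dimension $2m$ and $x$ is a nilpotent self-adjoint endomorphism of $V$. Its orbits under the symplectic group are labeled by the bipartitions $(\lambda,\mu)$ of $m$, see~\cite{AH08}, and $v=0$ exactly if $\lambda=\emptyset$. The fibers $\Fl^{(\lambda,\mu)}$ of its resolution are the exotic Springer fibers. Their cohomology carries a representation of the Weyl group $\W=\{\pm1\}^m\rtimes S_m$, see~\cite{Kat09},~\cite{Kat11}, and with complex coefficients it is a quotient of the coinvariant algebra,~\cite{Kat17}.

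Less is known about the underlying homotopy types. For one-row bipartitions, Saunders and Wilbert~\cite{SW18} proved that
\begin{equation}\label{eq:SW}
\Fl^{((k),(m-k))}\simeq\mathrm{Sk}^m_{2(m-k)},
\end{equation}
the $2(m-k)$-skeleton of $(\Sph^2)^m$. The group $\W$ acts on this skeleton, fixes its $0$-cell, and induces Kato's representation. They asked for homotopy types with a Weyl group action for more general Springer fibers. For ordinary Springer fibers this problem was raised by Treumann~\cite{Tre09}, in his account of Rossmann's construction of an action up to homotopy (see also~\cite{KL80}). In this article we extend~\eqref{eq:SW} and study the problem for arbitrary exotic Springer fibers.

Let $\nu=\lambda+\mu$, so that $x$ has Jordan type $\nu\cup\nu$, and fix distinct complex numbers $t_1,\ldots,t_m$. Let $M_\nu$ be the variety of self-adjoint endomorphisms in the Slodowy slice at $x$ which have each $t_i$ as a double eigenvalue. Choosing a line $\ell_i$ in each of the $m$ eigenplanes defines a bundle $Z_\nu\to M_\nu$ with fiber $(\Sph^2)^m$. Let $Z^k_\nu\subseteq Z_\nu$ be the open subset on which at most $m-k$ of the lines $\ell_i$ are orthogonal to the generator of the first Jordan block of $x$. In Section~\ref{sec:homotopy} we prove the following (see Theorem~\ref{thm:homotopy}).

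\begin{introthm}\label{intro:homotopy}
Let $((k),\mu)$ be a bipartition of $m$, where $k\geq0$ and $\mu$ is arbitrary, and put $\nu=(k)+\mu$. There is a homotopy equivalence $\Fl^{((k),\mu)}\simeq Z^k_\nu$.
\end{introthm}

If $\mu$ has at most one row, then $M_\nu$ is a point and we recover~\eqref{eq:SW}.

Given a subgroup $\Gamma\subseteq\W$, a \emph{$\Gamma$-model} of $\Fl^{(\lambda,\mu)}$ is a homotopy equivalent space with an action of $\Gamma$ inducing Kato's representation. It is \emph{pointed} if the action has a fixed point. We impose no finiteness conditions on a model. Let $A=\{\pm1\}^m\subseteq\W$. Our second result determines the exact range in which an action like that of~\cite{SW18} exists.

\begin{introthm}\label{intro:classification}
Let $(\lambda,\mu)$ be any bipartition of $m$.
\begin{enumerate}[(a)]
\item $\Fl^{(\lambda,\mu)}$ has a pointed $\W$-model if and only if $(\lambda,\mu)$ is a one-row bipartition or $m=2$.
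\item If $\lambda\neq\emptyset$, then $\Fl^{(\lambda,\mu)}$ has a $\W$-model if and only if $(\lambda,\mu)$ is a one-row bipartition or $m=2$.
\item $\Fl^{(\lambda,\mu)}$ has an $A$-model if and only if $(\lambda,\mu)$ is a one-row bipartition, $m=2$, or $\lambda=\emptyset$.
\end{enumerate}
\end{introthm}

In each negative case the obstruction already occurs for the Klein four-group generated by two sign changes. For $\lambda=\emptyset$ the sign changes do act, and the existence of a $\W$-model depends on the permutations. Here we find an obstruction at the prime $3$.

\begin{introthm}\label{intro:zero}
Let $\nu$ be a partition of $m$.
\begin{enumerate}[(a)]
\item $\Fl^{(\emptyset,\nu)}$ has a $\W$-model if $\nu$ is $(m)$, $(m-1,1)$ or $(1^m)$.
\item It has no $\W$-model if $\nu$ has at most $m-6$ rows and at least two boxes lying in neither the first row nor the first column.
\end{enumerate}
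\end{introthm}

Thus the classification is complete for pointed models, for $A$-models, and for all orbits with $v\neq0$. It is not complete for unpointed $\W$-models with $v=0$: at most $2m+16$ bipartitions of each $m$ remain undecided (see Remark~\ref{rem:open}).

The proof of Theorem~\ref{intro:homotopy} adapts Slodowy's deformation of a Springer fiber~\cite{Slo80} (see also~\cite{Tre09}). The new ingredient is a contracting slice which includes the vector $v$. For the negative results we use Steenrod operations on the Borel construction, an idea which goes back to Carlsson's work on equivariant Moore spaces~\cite{Car81}.

\section{Exotic Springer fibers}\label{sec:basic}

In this section we fix notation and compute the cohomology of all exotic Springer fibers in low degrees. Cohomology has integer coefficients unless stated otherwise. We write $e_j$, $h_j$ and $p_j$ for the elementary, complete and power sum symmetric polynomials, and $\nu'$ for the transpose of a partition $\nu$.

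\subsection{Definitions}

Let $(V,\omega)$ be a complex symplectic space of dimension $2m$, and let $\mathcal S$ be the space of endomorphisms $z$ with $\omega(zv,w)=\omega(v,zw)$. Let $\Fl_C$ be the variety of isotropic flags $F_1\subseteq\ldots\subseteq F_m$ with $\dim F_i=i$. For $v\in V$ and nilpotent $x\in\mathcal S$, the \emph{exotic Springer fiber} is
\[
\Fl_{(v,x)}=\{F\in\Fl_C\mid v\in F_m,\ xF_i\subseteq F_{i-1}\}.
\]
By~\cite[Theorem 6.1]{AH08}, the orbit labeled by $(\lambda,\mu)$ has the following representative. Put $\nu=\lambda+\mu$ and
\begin{equation}\label{eq:normal}
U=\bigoplus_a\C[T]/(T^{\nu_a}),\qquad V=U\oplus U^*,\qquad x=T\oplus T^{t},\qquad v=(T^{\mu_a})_a\in U.
\end{equation}
In particular, $\dim\C[x]v=\lambda_1$. We write $r$ for the number of rows of $\nu$, so that one-row bipartitions are those with $r=1$. By~\cite[Theorem 2.12]{NRS18}, the variety $\Fl^{(\lambda,\mu)}=\Fl_{(v,x)}$ has dimension
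\begin{equation}\label{eq:dim}
D=2\sum_a(a-1)\nu_a+|\mu|=\sum_j\lambda'_j(\lambda'_j-1)+\sum_j(\mu'_j)^2 .
\end{equation}

Put $X_i=c_1((F_i/F_{i-1})^*)$. The ring $H^*(\Fl_C)$ is the quotient of $\Z[X_1,\ldots,X_m]$ by the $e_j(X_1^2,\ldots,X_m^2)$, $j\geq1$, and $\W$ acts on it by signed permutations. We normalize Kato's representation so that $H^0$ is trivial.

\begin{prop}[{\cite[\S5]{Kat17}, \cite[Theorems 1.12 and 1.13]{Kat11b}}]\label{prop:Kato}
The restriction map $H^*(\Fl_C,\C)\to H^*(\Fl^{(\lambda,\mu)},\C)$ is surjective and $\W$-equivariant.
\end{prop}

\begin{defi}
Let $\Gamma\subseteq\W$. A \emph{$\Gamma$-model} of $\Fl^{(\lambda,\mu)}$ is a $\Gamma$-space $Y$ together with a homotopy equivalence $Y\simeq\Fl^{(\lambda,\mu)}$ which is $\Gamma$-equivariant on complex cohomology. It is \emph{pointed} if $\Gamma$ fixes a point of $Y$. We write $Y_\Gamma$ for the Borel construction.
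\end{defi}

\subsection{Projection to the first line}

Put $K=\ker x\cap v^\perp$. The map $\pi(F)=F_1$ sends $\Fl_{(v,x)}$ onto $\PP(K)$. Its fiber over $L$ is the exotic Springer fiber of the pair induced on $L^\perp/L$. We mark the partitions belonging to this pair with a superscript $L$.

\begin{lem}\label{lem:projection}
The following statements hold:
\begin{enumerate}[(a)]
\item We have $\lambda_1^L=\lambda_1-1$ if $L\subseteq\C[x]v$, and $\lambda_1^L=\lambda_1$ otherwise.
\item The partition $\nu^L$ arises from $\nu$ by shortening a row of length $s$ by one box, where $s$ is maximal with $L\subseteq x^{s-1}V$.
\item Every exotic Springer fiber is simply connected.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\lambda_1=\dim\C[x]v$. For (b), write $L=\C x^{s-1}g$. Since $L\not\subseteq x^sV=(\ker x^s)^\perp$, there is $g'\in\ker x^s$ with $\omega(x^{s-1}g,g')\neq0$. Cyclic subspaces are isotropic, so $\C[x]g\oplus\C[x]g'$ is a symplectic subspace of dimension $2s$ and splits off. Passing to $L^\perp/L$ shortens its two Jordan blocks by one.

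Part (c) follows by induction from the Vietoris theorem of~\cite{Sma57}: a surjective map of connected compact polyhedra whose fibers are simply connected polyhedra induces an isomorphism of fundamental groups.
\end{proof}

The next lemma is a form of the usual induction for Springer fibers of type A. Let $H'$ be the cohomology of a fiber of $\Fl_C\to\PP(V)$. It is generated by $X_2,\ldots,X_m$.

\begin{lem}\label{lem:Leray}
Take coefficients in $\Z$ or $\F_2$. Suppose that $H'$ has a homogeneous basis $(b_\alpha)$ in degrees at most $q_0$, and that there are subspaces $K_\alpha\subseteq K$ with the following property. For every $L\in\PP(K)$, the $b_\alpha$ with $L\subseteq K_\alpha$ restrict to a basis of $H^{\leq q_0}(\pi^{-1}(L))$, and the others restrict to zero. Then, for $j\leq q_0$, the group $H^j(\Fl_{(v,x)})$ is spanned by monomials in the $X_i$ and is isomorphic to $\bigoplus_\alpha H^{j-\deg b_\alpha}(\PP(K_\alpha))$.
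\end{lem}

\begin{proof}
Compare the Leray spectral sequences of $\Fl_C$ and $\Fl_{(v,x)}$ over $\PP(V)$. For $\Fl_C$ the direct image sheaves are constant and the sequence degenerates. By proper base change, in degrees at most $q_0$ the restriction map on direct images is the sum of the quotient maps from the constant sheaf on $\PP(V)$ to the constant sheaves on the $\PP(K_\alpha)$. Hence the map of $E_2$-pages is onto in the rows $q\leq q_0$. It follows that no nonzero differential starts in these rows, which gives both claims.
\end{proof}

\subsection{Cohomology in low degrees}

\begin{prop}\label{prop:low}
With coefficients in $\Z$ or $\F_2$, a basis of $H^{\leq5}(\Fl^{(\lambda,\mu)})$ is given by $1$ together with
\begin{enumerate}[(i)]
\item the classes $X_i$, $1\leq i\leq m$, if $\lambda_1\leq m-1$;
\item the classes $X_iX_j$, $i<j$, if $\lambda_1\leq m-2$;
\item the classes $X_i^2$, $i<m$, if $r\geq2$.
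\end{enumerate}
If one of the three conditions fails, then the corresponding classes vanish.
\end{prop}

\begin{proof}
For $m=1$ the variety is a point or $\PP^1$. Let $m\geq2$, and put $L_0=\ker x\cap\C[x]v$. By induction and Lemma~\ref{lem:projection}, we can apply Lemma~\ref{lem:Leray} with $q_0=5$. The subspace attached to $1$ is $K$. The other subspaces are as follows:
\begin{itemize}
\item for the $m-1$ classes of type (i), it is $K$, $L_0$ or $0$, according as $\lambda_1$ is less than, equal to or greater than $m-1$;
\item for the $\binom{m-1}2$ classes of type (ii), it is $K$, $L_0$ or $0$, according as $\lambda_1$ is less than, equal to or greater than $m-2$;
\item for the $m-2$ classes of type (iii), it is $K$, the nonzero space $K\cap x^{m-2}V$, or $0$, according as $\nu_1$ is less than, equal to or greater than $m-1$.
\end{itemize}
We have $\dim K\geq3$ if $r\geq2$. If $r=1$, then $\dim K=2$, except that $\dim K=1$ for $\lambda=(m)$. Thus the cohomology in degrees at most $5$ is free and spanned by monomials. The rank of $H^2$ is $m$ if $\lambda_1\leq m-1$, and zero otherwise. The rank of $H^4$ receives a contribution $(m-1)+\binom{m-1}2=\binom m2$ if $\lambda_1\leq m-2$, a contribution $1+(m-2)$ if $r\geq2$, and no others.

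Since $\sum_iX_i^2=0$, it remains to prove the vanishing statements for (ii) and (iii). By freeness, we can check them over $\C$ and use Proposition~\ref{prop:Kato}. If $r=1$, then $X_1^2=0$ because $\dim K\leq2$, and so all $X_i^2$ vanish. If $\lambda_1\geq m-1$, then the bundle $F_m$ contains the trivial bundle $\C[x]v$ with corank at most one. Hence $\sum_{i<j}X_iX_j=0$. The summands belong to distinct characters of $A$, so each of them is zero.
\end{proof}

\section{Homotopy types}\label{sec:homotopy}

The purpose of this section is to prove Theorem~\ref{intro:homotopy}. As a consequence we obtain the integral cohomology for $v=0$, which we need later on.

\subsection{A bundle of spheres}

Let $x\in\mathcal S$ have Jordan type $\nu\cup\nu$. Choose a Jordan basis $x^jg_a$, $x^jg'_a$, $0\leq j<\nu_a$, such that each of the two families spans a Lagrangian subspace and
\[
\omega(x^ig'_a,x^jg_b)=\delta_{a,b}\,\delta_{i+j,\nu_a-1}.
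\]
Let $(x,h,f)$ be the $\mathfrak{sl}_2$-triple in which $h$ acts on $x^jg_a$ and $x^jg'_a$ by $2j+1-\nu_a$. Then $h\in\mathfrak{sp}(V)$ and $f\in\mathcal S$. Let $\mathcal S^f$ be the centralizer of $f$ in $\mathcal S$. Taking self-adjoint parts in $\mathfrak{gl}(V)=[\mathfrak{gl}(V),x]\oplus\mathfrak{gl}(V)^f$ gives
\begin{equation}\label{eq:slice}
\mathcal S=[\mathfrak{sp}(V),x]\oplus\mathcal S^f.
\end{equation}
The affine space $\Sigma=x+\mathcal S^f$ is the Slodowy slice for this symmetric pair, see~\cite{Sek84}. Fix $t=(t_1,\ldots,t_m)\in\C^m$ with distinct entries, and put
\[
M_\nu=\Big\{z\in\Sigma\;\Big|\;\det(T-z)=\prod_i(T-t_i)^2\Big\}.
\]
The generalized eigenspaces $V_1,\ldots,V_m$ of $z\in M_\nu$ are mutually orthogonal symplectic planes. A self-adjoint endomorphism of a symplectic plane is scalar, so $z$ acts on $V_i$ by $t_i$.

\begin{defi}
Let $Z_\nu$ be the variety of all $(z,\ell_1,\ldots,\ell_m)$ with $z\in M_\nu$ and $\ell_i\in\PP(V_i)$. Let $Z^k_\nu\subseteq Z_\nu$ be the open subset on which $\omega(\ell_i,g_1)\neq0$ for at least $k$ indices $i$.
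\end{defi}

\begin{thm}\label{thm:homotopy}
If $\nu=(k)+\mu$ for a partition $\mu$, then there is a homotopy equivalence $\Fl^{((k),\mu)}\simeq Z^k_\nu$ under which $X_i$ corresponds to $c_1(\ell_i^*)$.
\end{thm}

For the proof we represent the orbit by $(v_0,x)$ with $v_0=x^{\mu_1}g'_1$, and consider
\begin{equation}\label{eq:bigslice}
\Sigma^k=\{(v,z)\in V\times\Sigma\mid\omega(v,z^jg_1)=\delta_{j,k-1}\text{ for }0\leq j<k\}.
\end{equation}
Let $\eta\in\mathfrak{sp}(V)$ act by $1$ on $\C[x]g_1$, by $-1$ on $\C[x]g'_1$, and by $0$ on the other blocks. Put $\gamma(s)=s^{k\eta-h}\in\mathrm{Sp}(V)$, and let $s\in\C^*$ act on $V\times\mathcal S$ by
\begin{equation}\label{eq:action}
s\cdot(v,z)=\big(s^{\mu_1+1}\gamma(s)v,\ s^2\gamma(s)z\gamma(s)^{-1}\big).
\end{equation}

\begin{lem}\label{lem:slice}
The variety $\Sigma^k$ is $\C^*$-stable. It is equivariantly isomorphic to a vector space with positive weights and origin $(v_0,x)$. The action map $\mathrm{Sp}(V)\times\Sigma^k\to V\times\mathcal S$ is smooth.
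\end{lem}

\begin{proof}
The action fixes $x$ and preserves $\mathcal S^f$. The weights of $-h$ on $\mathcal S^f$ are nonnegative. On the components between the first pair of blocks and any other pair, they are at least $\nu_1-\nu_2\geq k$, while $k\eta$ has weights $\pm k$. On the first pair of blocks itself, the elements of $\mathcal S^f$ are polynomials in $f$, which commute with $\eta$. On the remaining components $\eta$ acts trivially. Hence all weights on $\Sigma$ are at least $2$.

The weights of $x^jg'_1$ and $x^jg_1$ are $2(\mu_1-j)$ and $2(\nu_1-j)$. For $a\geq2$, the weight of $x^jg_a$ and $x^jg'_a$ is $\mu_1+\nu_a-2j$, which is positive because $\nu_a\leq\mu_1$. Thus $V=V_+\oplus\C[x]v_0$, where $V_+$ is the sum of the positive weight spaces, and $v_0$ is fixed. The function $\omega(v,z^jg_1)$ has weight $2(j+1-k)$, so $\Sigma^k$ is stable.

The determinant of the matrix $(\omega(x^iv_0,z^jg_1))_{0\leq i,j<k}$ is a homogeneous function on $\Sigma$. It is nonzero at the fixed point $x$, and is therefore constant. So the equations~\eqref{eq:bigslice} can be solved for the component of $v$ in $\C[x]v_0$, and $\Sigma^k\cong V_+\times\Sigma$.

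The elements $\eta x^j\in\mathfrak{sp}(V)$ commute with $x$, and the vectors $\eta x^jv_0$ span $\C[x]v_0$. Together with~\eqref{eq:slice}, this shows that the action map is a submersion at $(1,v_0,x)$. By equivariance and contraction it is a submersion everywhere.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:homotopy})]
The triples $(v,z,F)\in V\times\mathcal S\times\Fl_C$ with $v\in F_m$ and $zF_i\subseteq F_i$ form a vector bundle over $\Fl_C$. The eigenvalues of $z$ on the lines $F_i/F_{i-1}$ define a smooth, $\mathrm{Sp}(V)$-invariant map $\chi$ from this bundle to $\C^m$. By Lemma~\ref{lem:slice} and base change, $\chi$ remains smooth on the preimage of $\Sigma^k$. Let $\mathcal X$ be the part of this preimage on which $\chi=\tau t$ for some $\tau\in\C$. Then $\mathcal X$ is a manifold with a $\C^*$-action, $\tau\colon\mathcal X\to\C$ is a submersion of weight $2$, and $\mathcal X\to\Sigma^k$ is proper.

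We claim that the inclusions of $\Fl_{(v_0,x)}$ and of $\tau^{-1}(1)$ into $\mathcal X$ are homotopy equivalences. This is Slodowy's argument~\cite{Slo80}. Choose a smooth proper function $\rho\geq0$ on $\Sigma^k$ which is homogeneous of positive degree under $\mathbb R_{>0}$ and vanishes only at the origin. Pull it back to $\mathcal X$, so that $\rho^{-1}(0)=\Fl_{(v_0,x)}$.

At points with $\rho=1$ and $\tau=0$, the vector field of the $\mathbb R_{>0}$-action is killed by $d\tau$ but not by $d\rho$. By compactness, there is $\varepsilon>0$ such that $(\rho,\tau)$ is a submersion at all points with $\rho=1$ and $|\tau|\leq\varepsilon$. By Ehresmann's theorem, $\mathcal B=\{\rho\leq1,\ |\tau|\leq\varepsilon\}$ is a trivial bundle over a disc, so it retracts by deformation onto $\mathcal B\cap\tau^{-1}(\varepsilon)$. Rescaling shows that $\rho|_{\tau^{-1}(\varepsilon)}$ has no critical points with $\rho\geq1$. Hence $\tau^{-1}(\varepsilon)$ also retracts by deformation onto $\mathcal B\cap\tau^{-1}(\varepsilon)$.

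The sets $s\cdot\mathcal B$, $s>0$, are deformation retracts of $\mathcal X$, and they form a neighborhood basis of $\Fl_{(v_0,x)}$. This compact subvariety also has a basis of neighborhoods which retract onto it by deformation. Interleaving the two bases shows that $\Fl_{(v_0,x)}\to\mathcal X$ is a homotopy equivalence. Since $\tau^{-1}(1)$ is a rescaling of $\tau^{-1}(\varepsilon)$, the claim follows.

A point of $\tau^{-1}(1)$ consists of $z\in M_\nu$, a flag $F_i=\ell_1\oplus\ldots\oplus\ell_i$ with $\ell_i\subseteq V_i$, and vectors $v_i\in\ell_i$ such that
\[
\sum_i t_i^{\,j}\,\omega(v_i,g_1)=\delta_{j,k-1}\qquad(0\leq j<k).
\]
If $\omega(\ell_i,g_1)\neq0$ for fewer than $k$ indices, then the first $k-1$ equations force all $\omega(v_i,g_1)$ to vanish, by the Vandermonde determinant. In that case there is no solution. Otherwise the system has rank $k$. Thus $\tau^{-1}(1)$ is an affine bundle over $Z^k_\nu$. All maps used are compatible with the line bundles $F_i/F_{i-1}$.
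\end{proof}

The case $k=0$ of the proof also shows that $M_\nu$ is a connected manifold of complex dimension $\dim\Sigma-m$.

\begin{ex}\label{ex:onerow}
For $\nu=(m)$ we have $\Sigma=x+\C[f]$, so $M_\nu$ is a point and $Z_\nu=(\Sph^2)^m$. Since $Z_\nu^m\neq\emptyset$, each $V_i$ contains exactly one line orthogonal to $g_1$, which we call the south pole. Then $Z^k_\nu$ consists of the points with at least $k$ coordinates different from the south pole. The inclusion of pairs $(\Sph^2,\{\text{north}\})\to(\Sph^2,\Sph^2\setminus\{\text{south}\})$ is a homotopy equivalence. Hence $Z^k_\nu$ is homotopy equivalent to the set of points with at least $k$ coordinates at the north pole. This is $\mathrm{Sk}^m_{2(m-k)}$.
\end{ex}

\subsection{Integral cohomology for the zero vector}

Put $d_s=\nu'_1+\ldots+\nu'_s$. Let $I_\nu\subseteq\Z[y_1,\ldots,y_m]$ be the ideal generated by
\begin{equation}\label{eq:Tanisaki}
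h_j(y_i\mid i\in J),\qquad |J|=s,\quad 1\leq s\leq m,\quad j>d_s-s.
\end{equation}
It contains $e_1,\ldots,e_m$, and modulo these $h_j(y_i\mid i\in J)$ equals $(-1)^je_j(y_i\mid i\notin J)$. So $I_\nu$ is Tanisaki's ideal. The quotient $R_\nu=\Z[y]/I_\nu$ is the cohomology ring of the type A Springer fiber of Jordan type $\nu$, and it is free of rank $m!/\prod_a\nu_a!$ (see~\cite{Tan82}, and~\cite{AbH16} for integer coefficients). Over $\C$, the next statement can also be deduced from~\cite{Kat17}.

\begin{prop}\label{prop:zero}
The ring $H^*(\Fl^{(\emptyset,\nu)})$ is the quotient of $\Z[X_1,\ldots,X_m]$ by the relations~\eqref{eq:Tanisaki} in the variables $y_i=X_i^2$. Moreover, $H^*(M_\nu)=R_\nu$ with $y_i=-c_2(V_i)$.
\end{prop}

\begin{proof}
We first check the relations on $Z_\nu$, where $c(V_i)=1-X_i^2$. Since $Z_\nu$ has the homotopy type of a finite complex, it suffices to work over a compact subset of $M_\nu$. Fix a complement $Q$ of $\ker x^s$, and let $|J|=s$. As $\varepsilon\to0$, the operator $\prod_{i\in J}(\varepsilon\cdot z-\varepsilon^2t_i)$, formed with the action~\eqref{eq:action}, converges uniformly to $x^s$. For small $\varepsilon$ it is therefore injective on $Q$. Its kernel is $\gamma(\varepsilon)\bigoplus_{i\in J}V_i$. So the bundle $\bigoplus_{i\in J}V_i$ embeds in the trivial bundle $V/Q$ of rank $2d_s$. The quotient bundle has rank $2(d_s-s)$ and total Chern class $\prod_{i\in J}(1-X_i^2)^{-1}$, which gives~\eqref{eq:Tanisaki}.

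Now argue by induction on $m$. By Lemma~\ref{lem:projection}(b), the ideals $I_{\nu^L}$ decrease as $L$ moves into the smaller subspaces $\ker x\cap x^{s-1}V$. Their quotients are free, so $H'$ has a basis adapted to the resulting chain of kernels. Lemma~\ref{lem:Leray} applies in all degrees. It shows that $H^*(\Fl^{(\emptyset,\nu)})$ is generated by the $X_i$ and is free of rank
\[
\sum_{a=1}^r2\cdot2^{m-1}\frac{(m-1)!\,\nu_a}{\prod_b\nu_b!}=2^m\frac{m!}{\prod_b\nu_b!}.
\]
The proposed ring is free over $R_\nu$ on the squarefree monomials in the $X_i$, so it has the same rank. This proves the first claim. By the Leray--Hirsch theorem, the same monomials form a basis over $H^*(M_\nu)\supseteq R_\nu$, which proves the second.
\end{proof}

\section{Construction of Weyl group actions}\label{sec:models}

In this section we prove the existence statements of Theorems~\ref{intro:classification} and~\ref{intro:zero}. For one-row bipartitions, the skeleton is a pointed $\W$-model by~\cite{SW18}: one permutes the spheres and reflects them in a plane through the poles (compare Example~\ref{ex:onerow}). For $(\emptyset,(1^m))$, the fiber is the compact homogeneous space $\Fl_C=\mathrm{Sp}(m)/\mathbb T$, with $\mathbb T$ a maximal torus. The classical right action of $\W$ makes it a model.

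\begin{prop}\label{prop:ranktwo}
For $m=2$, every exotic Springer fiber has a pointed $\W$-model.
\end{prop}

\begin{proof}
Two bipartitions have $r=2$. For $(\emptyset,(1,1))$, the fiber is also the flag manifold of $\mathrm{SO}(5)$. The normalizer of the maximal torus of $\mathrm{SO}(5)$ is the split extension $\mathrm O(2)^2\rtimes S_2$, so $\W$ acts by conjugation and fixes the identity coset. Left translations are homotopic to the identity, so this induces the usual action on cohomology.

For $((1,1),\emptyset)$ we have $x=0$ and $v\neq0$. Sending a flag to $F_2/\C v$ identifies the fiber with $\PP(\mathcal O\oplus\mathcal O(-1))$ over $\PP^1$. This is the double mapping cylinder of two copies of the Hopf map. Let $\Sph^3$ be the group of unit quaternions, let $\mathbb T_{\mathbf i}$ and $\mathbb T_{\mathbf j}$ be the circle subgroups through $\mathbf i$ and $\mathbf j$, and let $Y$ be the double mapping cylinder of
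\[
\Sph^3/\mathbb T_{\mathbf i}\longleftarrow\Sph^3\longrightarrow\Sph^3/\mathbb T_{\mathbf j}.
\]
Up to a homeomorphism of the targets, the two maps differ by a right translation of $\Sph^3$, which is homotopic to the identity. Hence $Y$ is homotopy equivalent to the fiber.

The conjugations by $\mathbf i$, $\mathbf j$ and $(\mathbf i+\mathbf j)/\sqrt2$ generate a dihedral group of order $8$. It acts on $Y$, with the last generator reversing the cylinder, and it fixes the point $1$ on the middle level. Conjugation by $\mathbf j$ has degree $-1$ on $\Sph^3/\mathbb T_{\mathbf i}$ and degree $1$ on $\Sph^3/\mathbb T_{\mathbf j}$, and the degrees are exchanged for $\mathbf i$. So the group acts faithfully on
\[
H^*(Y)=\Z[X_1,X_2]/(X_1X_2,\,X_1^2+X_2^2).
\]
The only classes of degree two whose squares generate $H^4(Y)$ are $\pm X_1$ and $\pm X_2$. The group therefore acts as the full group $\W$ of signed permutations.
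\end{proof}

\begin{prop}\label{prop:models}
For every $\nu$, the fiber $\Fl^{(\emptyset,\nu)}$ has an $A$-model. For $\nu=(m-1,1)$ it has a $\W$-model.
\end{prop}

\begin{proof}
Choose Hermitian metrics on the bundles $V_i$. Let the $i$th sign change act on $Z_\nu$ by replacing $\ell_i$ with its Hermitian complement in $V_i$. This complement is isomorphic to $V_i/\ell_i\cong\ell_i^*$. So $X_i$ changes sign and the other $X_j$ are fixed. By Theorem~\ref{thm:homotopy} and Proposition~\ref{prop:Kato}, this is an $A$-model.

Let $\Theta$ be the union of $m$ copies of the $4$-disc along their common boundary, with $S_m$ permuting the copies. Let $\pi_i\colon\Theta\to\Sph^4=\mathbb H\PP^1$ collapse all discs but the $i$th. Let $\mathcal L_i$ be the pullback under $\pi_i$ of the tautological quaternionic line bundle, regarded as a complex bundle of rank two. Put
\[
Y=\PP(\mathcal L_1)\times_\Theta\ldots\times_\Theta\PP(\mathcal L_m).
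\]
Since $\pi_{w(i)}\circ w=\pi_i$, the group $S_m$ acts on $Y$. Together with the fiberwise antipodal maps, this gives an action of $\W$ which acts on the $m$ hyperplane classes by signed permutations.

The space $\Theta$ is homotopy equivalent to a wedge of $m-1$ four-spheres. The group $H^4(\Theta)$ is generated by the $c_2(\mathcal L_i)$, subject only to their sum being zero. For $\nu=(m-1,1)$, Proposition~\ref{prop:zero} gives the same description of the reduced cohomology of $M_\nu$ in terms of the $c_2(V_i)$. Moreover, $M_\nu$ is simply connected by Lemma~\ref{lem:projection}(c) and Theorem~\ref{thm:homotopy}. By the Hurewicz and Whitehead theorems, there is a homotopy equivalence $\Theta\to M_\nu$ pulling $c_2(V_i)$ back to $c_2(\mathcal L_i)$. On a four-dimensional complex, $\mathrm{SU}(2)$-bundles are classified by $c_2$. Hence $V_i$ pulls back to $\mathcal L_i$, and $Y\simeq Z_\nu$ compatibly with the hyperplane classes.
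\end{proof}

\section{An obstruction at the prime two}\label{sec:two}

Let $E\subseteq A$ be generated by the first two sign changes. In this section we prove the following theorem, which together with Section~\ref{sec:models} gives Theorem~\ref{intro:classification}.

\begin{thm}\label{thm:two}
Let $m\geq3$ and $r\geq2$. Then $\Fl^{(\lambda,\mu)}$ has no pointed $E$-model. If in addition $\lambda\neq\emptyset$, then it has no $E$-model at all.
\end{thm}

We first show that the classes $X_i$ extend to the Borel construction of such a model. We then apply Steenrod squares to the relation $\sum_iX_i^2=0$.

\subsection{A class in top homology}

For $c\in\Z_{\geq0}^m$ we write $X^c=\prod_iX_i^{c_i}$. Recall the dimension $D$ from~\eqref{eq:dim}. Over $\C$, the class in the next lemma corresponds to the Specht vector of~\cite[\S1.4]{Kat11b}. What we need is its integral normalization.

\begin{lem}\label{lem:top}
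Let $\lambda\neq\emptyset$ and $1\leq i\leq m$. There are $\zeta\in H_{2D}(\Fl^{(\lambda,\mu)})$ and a monomial $X^c$ with $c_i$ even such that $\langle X^c,\zeta\rangle=\pm1$, and $\langle X^{c'},\zeta\rangle=0$ unless $c'\equiv c\pmod 2$.
\end{lem}

\begin{proof}
On the isotropic flag variety of a symplectic space $V'$ of dimension $2n$, the monomial with exponents $(2n-1,\ldots,3,1)$ integrates to $\pm1$. A monomial with an even exponent integrates to zero, because sign changes reverse the orientation. For $w\neq0$, the subvariety $\{w\in F_n\}$ is the transversal zero locus of a section of $V'/F_n$, so its class is $X_1\cdots X_n$. On it, the monomial with exponents $(2n-2,\ldots,2,0)$ integrates to $\pm1$, and a monomial with an odd exponent integrates to zero.

We deform~\eqref{eq:normal}. Put
\[
\phi_a=\prod_{j=1}^{\lambda_a}(T-j\varepsilon),\qquad\psi_a=\prod_{j=1}^{\mu_a}(T+j\varepsilon),
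\]
and identify $\bigoplus_a\C[T]/(\phi_a\psi_a)$ with $U$ by means of the monomial bases. Then $x_\varepsilon=T\oplus T^t$ and $v_\varepsilon=(\psi_a)_a$ tend to $x$ and $v$ as $\varepsilon\to0$. For $\varepsilon\neq0$, the operator $x_\varepsilon$ is semisimple. Its eigenspace for $j\varepsilon$, $1\leq j\leq\lambda_1$, is symplectic of dimension $2\lambda'_j$, and the component $w_j$ of $v_\varepsilon$ in it is nonzero. Its eigenspace for $-j\varepsilon$ is symplectic of dimension $2\mu'_j$, and the component of $v_\varepsilon$ in it is zero.

Let $Q_\varepsilon$ be the product of the varieties $\{w_j\in F_{\lambda'_j}\}$ for the eigenspaces of the first kind and the full isotropic flag varieties of those of the second kind. It has dimension $D$. Partition $\{1,\ldots,m\}$ into blocks of sizes $\lambda'_j$ and $\mu'_j$, with $i$ in a block of the first kind. Interleaving flags according to these blocks embeds $Q_\varepsilon$ in $\Fl_C$. By the first paragraph, its fundamental class has the required pairings.

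The flags in $Q_\varepsilon$ are $x_\varepsilon$-stable and satisfy $v_\varepsilon\in F_m$. By compactness of $\Fl_C$, for small $\varepsilon$ they lie in any given neighborhood of $\Fl_{(v,x)}$. Choosing a neighborhood which retracts onto $\Fl_{(v,x)}$ by deformation, we obtain $\zeta$.
\end{proof}

\subsection{Steenrod squares}

Let $\Z(i)$ denote $\Z$ with $E$ acting through the $i$th sign, and put $\Z(c)=\bigotimes_i\Z(i)^{\otimes c_i}$.

\begin{lem}\label{lem:lift}
Let $Y$ be an $E$-model of $\Fl^{(\lambda,\mu)}$. If $Y$ is pointed or $\lambda\neq\emptyset$, then each $X_i$ extends to a class in $H^2(Y_E,\Z(i))$.
\end{lem}

\begin{proof}
We use the Serre spectral sequences of $Y_E\to BE$ with coefficients in the $\Z(c)$, and the products between them. By Proposition~\ref{prop:low}, $H^1(Y)=0$ and $H^2(Y)$ is torsion-free. So $X_i$ is an invariant of $H^2(Y)\otimes\Z(i)$, and the only obstruction to extending it is
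\[
\kappa_i=d_3X_i\in H^3(E,\Z(i)).
\]
A fixed point gives a section of $Y_E\to BE$, and then $\kappa_i=0$.

Let $\lambda\neq\emptyset$, and take $\zeta$ and $c$ from Lemma~\ref{lem:top}. The monomial $X^{\tilde c}=X_iX^c$ has degree $2D+2$, so it is zero in $H^*(Y)$. The Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\sum_j\tilde c_j\,\kappa_j\,X^{\tilde c}/X_j=0
\end{equation}
on the third page, in bidegree $(3,2D)$. No $d_2$ ends there, because $H^{2D+1}(Y)=0$. Hence~\eqref{eq:Leibniz} holds in $H^3(E,H^{2D}(Y)\otimes\Z(\tilde c))$.

Monomials span $H^{2D}(Y,\C)$, so evaluation on $\zeta$ is an $E$-equivariant map $H^{2D}(Y)\to\Z(c)$. It kills $X^{\tilde c}/X_j$ for $j\neq i$. Applying it to~\eqref{eq:Leibniz} gives $(c_i+1)\kappa_i=0$. Since $c_i+1$ is odd and $E$ is a $2$-group, $\kappa_i=0$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:two})]
Suppose that $Y$ is a model as in Lemma~\ref{lem:lift}. Write $H^*(E,\F_2)=\F_2[a_1,a_2]$, where $a_i$ is the class of the $i$th sign, and put $a_i=0$ for $i\geq3$. Let $w_i\in H^2(Y_E,\F_2)$ be the reduction of an extension of $X_i$. Since it comes from a class with coefficients in $\Z(i)$, it satisfies $\Sq^1w_i=a_iw_i$.

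By Proposition~\ref{prop:low}, the rows $q\leq5$ of the mod $2$ spectral sequence consist of permanent cycles. Let $\mathcal M$ be the set of monomials in the $w_i$ which lift the basis given there. Then the products of a basis of $\F_2[a_1,a_2]$ with $\mathcal M$ span $H^*(Y_E,\F_2)$ in degrees at most $5$, and they are linearly independent in degrees at most $6$. Since $r\geq2$, the set $\mathcal M$ contains $1$, all $w_i$, and the $w_i^2$ with $i<m$.

The class $\sum_iw_i^2$ restricts to zero on $Y$. Hence
\begin{equation}\label{eq:relation}
\sum_iw_i^2=\sum_iq_iw_i+q_0
\end{equation}
with $q_0,\ldots,q_m\in\F_2[a_1,a_2]$. Applying $\Sq^1$ and comparing coefficients gives
\begin{equation}\label{eq:sq1}
\Sq^1q_i=a_iq_i\qquad(1\leq i\leq m).
\end{equation}
Applying $\Sq^2$ shows that $\sum_i(q_i+a_i^2)w_i^2$ lies in the $\F_2[a_1,a_2]$-span of $1,w_1,\ldots,w_m$. We eliminate $w_m^2$ by~\eqref{eq:relation} and conclude that $q_i+a_i^2$ is independent of $i\geq1$.

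Consequently $\Sq^1q_i$ is also independent of $i\geq1$. It vanishes for $i=3$ by~\eqref{eq:sq1}. Then~\eqref{eq:sq1} for $i=1,2$ gives $q_1=q_2=0$. It follows that $a_1^2=a_2^2$, a contradiction.
\end{proof}

\section{An obstruction at the prime three}\label{sec:three}

It remains to prove Theorem~\ref{intro:zero}(b). Throughout this section $\nu$ satisfies its hypotheses. In particular $2\leq r\leq m-6$. Choose the integer $b$ with
\[
r\leq l:=3b+1\leq r+2 .
\]
Then $b\geq1$ and $m\geq3b+5$. The power sum $\sum_iy_i^l$ vanishes in $R_\nu$ for two reasons: it is symmetric, and each of its terms is zero. We show that these two reasons lead to different answers on the Borel construction of a $3$-cycle.

\subsection{Tate cohomology of the Tanisaki ring}

Let $G$ be generated by the cycle $(1\,2\,3)$. Put $n=m-3$, and let $S\cong S_n$ be the symmetric group on $\{4,\ldots,m\}$. Put $P=\Z_{(3)}[y_1,\ldots,y_m]$ and $R=P/I_\nu P$, graded by polynomial degree, and let $N=y_1y_2y_3$. For a $G$-module $B$, let $\widehat B$ be the group of invariants modulo norms.

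\begin{lem}\label{lem:algebra}
The following statements hold:
\begin{enumerate}[(a)]
\item $\widehat R_{3b-1}$ contains no nonzero $S$-invariant element.
\item If $g\in\widehat R_{r-1}$ is fixed by the stabilizer of $4$ in $S$, then $g=\sum_jc_jN^jy_4^{r-1-3j}$ with $c_j\in\F_3$. If moreover $y_4g=0$, then $c_j=0$ for $j\geq1$.
\item $N^b\neq0$ in $\widehat R_{3b}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C=P/(e_1,\ldots,e_n)$. It agrees with the coinvariant algebra of $S_m$ in degrees at most $n$, and $r+1<n$. Let $\bar I$ be the kernel of $C\to R$. The generators~\eqref{eq:Tanisaki} with $s\geq\nu_1$ vanish in the coinvariant algebra. For $s\leq\nu_1$ we have $d_s-s=r-1+\sum_{j=2}^s(\nu'_j-1)$. By the hypothesis on $\nu$, this is at least $r$ for $s=2$, and at least $r+1$ for $s\geq3$. Therefore:
\begin{itemize}
\item $\bar I$ vanishes in degrees less than $r$;
\item $\bar I_r$ is spanned by the $y_i^r$;
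\item $\bar I_{r+1}$ lies in the span of the monomials involving at most two variables.
\end{itemize}

The monomials of $P$ are permuted by $G$, so $\widehat P=\F_3[N,y_4,\ldots,y_m]$ and $H^1(G,P)=0$. Write $y'=(y_4,\ldots,y_m)$. The image of $e_j$ in $\widehat P$ is $e_j(y')+Ne_{j-3}(y')$, and for $j=1,\ldots,n$ these images form a regular sequence. We divide by one $e_j$ at a time and use the long exact sequences in Tate cohomology. This gives
\[
\widehat C=\F_3[N,y']\big/\big(e_j(y')+Ne_{j-3}(y')\mid1\leq j\leq n\big).
\]
This ring is obtained from $\F_3[y']$ by base change along a map $\F_3[y']^S\to\F_3[N]$. So it is free over $\F_3[N]$ on the Schubert polynomials $\mathfrak S_w(y')$, $w\in S$, and the divided difference operators act on it.

Since $2$ is invertible, an element fixed by a simple transposition has a representative which is fixed by it. It is therefore killed by the corresponding divided difference, and involves only those $\mathfrak S_w$ for which $w$ has no descent there. Thus $\widehat C^S=\F_3[N]$, and the invariants of the stabilizer of $4$ have the $\F_3[N]$-basis $1,y_4,\ldots,y_4^{n-1}$. Since $\widehat R_d=\widehat C_d$ for $d<r$, this proves the first part of (b), and it proves (a) if $3b-1<r$.

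The group $C_r$ is torsion-free, and $y_1^r\neq0$ in it. By $S_m$-symmetry, the relations among the $y_i^r$ are then the multiples of $\sum_iy_i^r=0$. So $G$ permutes the basis $y_1^r,\ldots,y_{m-1}^r$ of $\bar I_r$. It follows that
\[
\widehat R_r=\widehat C_r/\Lambda,\qquad\Lambda=\mathrm{span}_{\F_3}(y_4^r,\ldots,y_m^r).
\]
Suppose that $3b-1=r$ and that $g\in\widehat C_r$ is $S$-invariant modulo $\Lambda$. For a simple transposition $\sigma=(i\ i{+}1)\in S$, the element $g-\sigma g\in\Lambda$ is anti-invariant under $\sigma$. Hence it equals $\alpha_i(y_i^r-y_{i+1}^r)$ for some $\alpha_i\in\F_3$. Choose $\beta_i$ with $\beta_i-\beta_{i+1}=\alpha_i$. Then $g-\sum_i\beta_iy_i^r$ is $S$-invariant of degree not divisible by $3$, so it is zero. This completes (a).

For the second part of (b), note that $y_4g-c_0y_4^r\in\Lambda\cap N\widehat C$. It suffices to show that this intersection is zero. The ring $\widehat C/N\widehat C$ is the mod $3$ coinvariant algebra of $S$. If $\sum_i\beta_iy_i^r$ vanishes there, then a divided difference gives $(\beta_i-\beta_j)h_{r-1}(y_i,y_j)=0$. Up to a permutation of the variables, $h_{r-1}(y_i,y_j)$ is one of the $\mathfrak S_w$, because $r\leq n-1$. Hence all $\beta_i$ are equal. Finally,
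\begin{equation}\label{eq:powersum}
\sum_{i\geq4}y_i^a=-(y_1^a+y_2^a+y_3^a)\qquad(1\leq a\leq n)
\end{equation}
holds in $C$, and the right side is a norm. So $\sum_i\beta_iy_i^r=0$ in $\widehat C$.

For (c), we construct a $G$-invariant linear map $\varphi\colon C_{3b}\to\Z_{(3)}$ with $\varphi(N^b)=1$ which kills all monomials involving at most two variables. Since $3b\leq r+1$, such a map factors through $R_{3b}$. Its values on norms are divisible by $3$, so (c) follows. By setting the surplus variables equal to zero, we may assume for this construction that $n=3b+2$.

Put $\Delta=\sum_\sigma(1-\sigma)$, where $\sigma$ runs over the transpositions in $S$. The constituents of the rational permutation module on ordered pairs of distinct elements are labeled by $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$. By the content formula, $\Delta$ acts on them by $0$, $n$, $2n-2$ and $2n$. Since $n\equiv2\pmod3$, the element
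\[
\Pi=\Big(1-\frac\Delta n\Big)\Big(1-\frac\Delta{2n-2}\Big)\Big(1-\frac\Delta{2n}\Big)
\]
lies in $\Z_{(3)}[S]$. On monomials in at most two of the variables $y'$, it acts by averaging over $S$.

The ring $C$ is free over $P_0=\Z_{(3)}[y_1,y_2,y_3]$ on the $\mathfrak S_w(y')$. Let $\theta(g)\in P_0$ be the coefficient of $1$ in $\Pi g$. The map $\theta$ is $P_0$-linear and $G$-equivariant, and $\theta(1)=1$. By~\eqref{eq:powersum}, for distinct $i,j\geq4$ and positive exponents of total degree at most $3b$ we have
\[
\theta(y_i^a)=-\frac{p_a}n,\qquad\theta(y_i^ay_j^{a'})=\frac{p_ap_{a'}+p_{a+a'}}{n(n-1)},
\]
where the power sums are taken in $y_1,y_2,y_3$. So $\theta$ sends a monomial of degree $3b$ in at most two variables to a combination of such monomials. We let $\varphi(g)$ be the coefficient of $N^b$ in $\theta(g)$.
\end{proof}

\subsection{The first reduced power}

\begin{proof}[Proof (Theorem~\ref{intro:zero}(b))]
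Suppose that $Y$ is a $\W$-model of $\Fl^{(\emptyset,\nu)}$. Replacing it by the realization of its singular complex, we may assume that it is a CW-complex. By Proposition~\ref{prop:zero}, $\W$ acts on $H^*(Y)$ by signed permutations of the $X_i$.

\smallskip
\emph{Step 1: Characteristic classes.} The tuple $X=(X_1,\ldots,X_m)$ is an invariant of $H^2(Y,\Z^m)$, where $\Z^m$ is the signed permutation module. The obstruction to extending it to $Y_\W$ lies in $H^3(\W,\Z^m)$. This group is killed by $2$, because the central element $-1$ acts on $\Z^m$ by $-1$. So $2X$ extends. The extension is classified by a map over $B\W$ from $Y_\W$ to
\[
B\big((\Sph^1)^m\rtimes\W\big)=B\big(\mathrm O(2)^m\rtimes S_m\big).
\]
Passing to covering spaces, we obtain an $S$-equivariant map over $BG$,
\[
\Phi\colon Y_{A\rtimes G}\longrightarrow\mathcal B=B\big(\mathrm O(2)^m\rtimes G\big).
\]
From now on the coefficients are $\Z_{(3)}$. The fibers over $BG$ have cohomology $H^*(B\mathrm O(2)^m)=P$ and $H^*(Y)^A$, where $y_i$ has cohomological degree $4$ and maps to $4X_i^2$. By Proposition~\ref{prop:zero}, this identifies $\Phi^*$ on the fibers with the quotient map $P\to R$.

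Let $q_j\in H^{4j}(\mathcal B)$ be the Pontryagin classes of the universal bundle of rank $2m$. Let $s_l$ be the Newton polynomial in the $q_j$ which expresses the $l$th power sum. These classes are $S$-invariant, and they restrict to $e_j$ and $p_l$ on the fiber. For $i\geq4$, we also write $y_i$ for the Pontryagin class of the $i$th plane bundle on $\mathcal B$.

\smallskip
\emph{Step 2: Leading terms.} Let $u$ generate $H^2(G)$. Call $g\in H^{4d}(\mathcal B)$ a \emph{relation} if its restriction $\bar g\in P_d$ to the fiber vanishes in $R$. The spectral sequence of $Y_{A\rtimes G}\to BG$ is concentrated in rows divisible by $4$. So for a relation $g$, the class $\Phi^*g$ has filtration at least $4$, and no differential ends in the fourth column. The leading term of $\Phi^*g$ is thus a well-defined element
\[
u^2\,o(g)\in H^4(G,R_{d-1})=u^2\,\widehat R_{d-1}.
\]
The map $o$ is additive and $S$-equivariant. For a relation $g$ and any class $g'$ of degree divisible by $4$, we have
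\[
o(g'g)=\bar g'\,o(g),\qquad o(u^2g')=\bar g'.
\]
In particular, $o$ vanishes on products of two relations.

The reduced power $\mathcal P^1$ acts on $R/3R$ as the derivation with $y_i\mapsto2y_i^2$. It preserves the filtration by the skeleta of $BG$, and it acts on leading terms through the coefficients. Moreover, $H^4(G,R)\to H^4(G,R/3R)$ is injective, since $R$ is torsion-free and $3$ kills $H^4(G,R)$. Hence the following holds for relations $g$ and $g'$:
\begin{equation}\label{eq:P1}
\text{if }g'\equiv\mathcal P^1g\ (\mathrm{mod}\ 3)\text{ and }\mathcal P^1o(g)=0\text{ in }\widehat{R/3R},\text{ then }o(g')=0.
\end{equation}

\smallskip
\emph{Step 3: We have $o(s_l)=0$.} By Lemma~\ref{lem:algebra}(a), $o(q_{3b})=0$. By the splitting principle, $\mathcal P^1q_{3b}=2(q_1q_{3b}-l\,q_l)$. Since $l\equiv1\pmod3$, statement~\eqref{eq:P1} gives $o(q_l)=0$. Modulo products of relations, $s_l$ is a multiple of $q_l$. So $o(s_l)=0$.

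\smallskip
\emph{Step 4: We have $\sum_{i\geq4}o(y_i^l)=0$.} The classes $y_i^r$ are relations. By Lemma~\ref{lem:algebra}(b) and equivariance, $o(y_i^r)=\sum_jc_jN^jy_i^{r-1-3j}$ with $c_j$ independent of $i\geq4$. Therefore
\[
\sum_{i\geq4}o(y_i^l)=\sum_jc_jN^j\sum_{i\geq4}y_i^{3(b-j)} .
\]
The terms with $j<b$ vanish by~\eqref{eq:powersum}. A term with $j=b$ occurs only if $r=l$. In that case $o(y_4^r)$ is a polynomial in $N$ and $y_4^3$. Since $\mathcal P^1N=2N(y_1+y_2+y_3)$ is a norm, $\mathcal P^1o(y_4^r)=0$. As $\mathcal P^1y_4^r=2y_4^{r+1}$, statement~\eqref{eq:P1} gives $y_4\,o(y_4^r)=0$. Hence $c_b=0$ by Lemma~\ref{lem:algebra}(b).

\smallskip
\emph{Step 5: Comparison.} Write $s_l=s_l^0+\sum_{i\geq4}y_i^l$, where $s_l^0$ is the Newton class of the bundle of rank $6$ on $B(\mathrm O(2)^3\rtimes G)$. Let $\widetilde N$ be the third Pontryagin class of that bundle, and let $\tr$ be the transfer from $B\mathrm O(2)^3$. The class $s_l^0-\tr(y_1^l)$ restricts to zero on the fiber. Since $\widehat{P_0}=\F_3[N]$, the spectral sequence of $B(\mathrm O(2)^3\rtimes G)\to BG$ shows that
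\[
s_l^0=\tr(y_1^l)+c\,u^2\widetilde N^b+u^4g'
\]
for some $c\in\F_3$ and some class $g'$.

To find $c$, restrict modulo $3$ to $\Sph^1\times G$, where $\Sph^1$ is the diagonal circle and $\xi$ is its Chern class. The transfer restricts to $3\xi^{2l}=0$. The class $\widetilde N$ restricts to $(\xi^3-u^2\xi)^2$, and $s_l^0$ restricts to $\xi^{2l}+(\xi+u)^{2l}+(\xi-u)^{2l}$. Comparing the coefficients of $u^2\xi^{6b}$ gives $c=2\binom{2l}2=2$ in $\F_3$.

Finally, $\Phi^*\tr(y_1^l)=0$, because $y_1^l=0$ in $R$ and transfers commute with pullback. Applying $o$ and using Steps 3 and 4, we obtain
\[
0=o(s_l)=2N^b\quad\text{in }\widehat R_{3b}.
\]
This contradicts Lemma~\ref{lem:algebra}(c).
\end{proof}

\begin{rem}\label{rem:open}
For $m\leq3$, our results decide the existence of a $\W$-model for every bipartition. For $m\geq4$, an undecided bipartition has the form $(\emptyset,\nu)$, where $\nu$ is one of the $m$ hooks, one of the $m-3$ partitions $(a,2,1,\ldots,1)$, or a partition with at least $m-5$ rows. There are at most $19$ of the last kind, since removing the first column leaves a partition of size at most $5$. This gives the bound $2m+16$ stated in the introduction. The smallest undecided cases are $\nu=(2,2)$ and $\nu=(2,1,1)$. We do not know whether the list in Theorem~\ref{intro:zero}(a) is complete.
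\end{rem}

\end{document}
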